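\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\LB}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ty}{T_{(-y)*}}
\newcommand{\Tn}{\widehat{T}_{(-y)*}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title[Hirzebruch classes beyond MacMahon's formula]{Hirzebruch classes of Hilbert schemes of points beyond MacMahon's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

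\begin{abstract}
Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura expressed the Hirzebruch classes of Hilbert schemes of points, pushed forward to the symmetric products, as an infinite product. For a threefold its exponents are polynomials in $y$, for which a closed formula was known at $y=1$. We compute all of them in closed form modulo $(y-1)(y^3-1)$. This gives a first-order refinement of MacMahon's formula, and of its Chern class version, in terms of divisor sums. The proof rests on an identity between the one-dimensional torus orbits in the Hilbert scheme of $\C^3$ and the virtual tangent spaces at its fixed points. We also extend the product formula to quasi-projective schemes with arbitrary singularities, and make it explicit modulo $y^d$ in dimension $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex quasi-projective variety of pure dimension $d$. The Hilbert scheme $X^{[n]}$, taken with its reduced structure, parametrizes the subschemes of $X$ of length $n$. The Hilbert--Chow morphism $\pi_n:X^{[n]}\to X^{(n)}$ records their supports with multiplicities. For $d\le 2$ the Hilbert schemes are smooth, and many of their invariants are given by explicit infinite products. For $d\ge3$ there are still product formulae, but their exponents are mostly unknown.

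These exponents come from the punctual Hilbert schemes. Define $\alpha_k\in K_0(var/\C)$ by the Euler product
\[
1+\sum_{n\ge1}[{\rm Hilb}^n_{\C^d,0}]\,t^n=\prod_{k\ge1}(1-t^k)^{-\alpha_k}
\]
for the power structure of \cite{GLM}. Put $a_k(y):=\chi_{-y}(\alpha_k)$, where
\[
\chi_{-y}(Z)=\sum_{i,p}(-1)^i\dim {\rm Gr}^p_FH^i_c(Z;\C)\,y^p .
\]
Thus the class $\LB$ of the affine line is sent to $y$. Following work of Cheah \cite{C} on Hodge polynomials and of Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} on motives, it is proved in \cite[Theorem 1.1]{CMOSY} that the Hirzebruch classes of \cite{BSY} satisfy
\begin{equation}\label{source}
\sum_{n\ge0}\pi_{n*}\Ty(X^{[n]})\,t^n=\prod_{k\ge1}(1-t^kd^k_*)^{-a_k(y)\Ty(X)} .
\end{equation}
The notation on the right is recalled below.

For surfaces, $a_k(y)=y^{k-1}$ by \cite{ES}. For threefolds, $a_k(1)=k$, because plane partitions are counted by MacMahon's function
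\[
M(t)=\prod_{k\ge1}(1-t^k)^{-k}.
\]
This gives the Chern class formula of \cite{CMOSY}. The \emph{virtual} motives of Hilbert schemes of threefolds are known \cite{BBS}. The actual motives have been computed for at most eight points by Graffeo, Monavari, Moschetti and Ricolfi \cite{GMMR}. To our knowledge, $y=1$ is the only value at which a closed formula for all $a_k$ has been given.

The purpose of this paper is to make (\ref{source}) explicit beyond that value, for all $n$ at once. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth quasi-projective threefold. For $k\ge1$ put
\begin{align*}
\gamma_k&:=\frac1{12}\Big(k^3-6k^2-k+6\sum_{i=1}^k\gcd(i,k)\Big),\\
b_k(y)&:=y^{k-1}+y^k+\dots+y^{2k-2}+\gamma_k\,(y^3-1).
\end{align*}
Then, modulo $(y-1)(y^3-1)$, we have $a_k(y)\equiv b_k(y)$ for every $k$, and
\begin{equation}\label{maineq}
\sum_{n\ge0}\pi_{n*}\Ty(X^{[n]})\,t^n\equiv\prod_{k\ge1}(1-t^kd^k_*)^{-b_k(y)\Ty(X)} .
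\end{equation}
The congruence remains true after both sides are normalized.
\end{theorem}

The sequence $\gamma_k$ begins $0,0,0,1,2,7,10,20,30$. The theorem has two parts, which can be stated for $h_n(y):=\chi_{-y}({\rm Hilb}^n_{\C^3,0})$. The first is a refinement of MacMahon's formula. With $\sigma_i(m)=\sum_{k\mid m}k^i$, it reads
\begin{equation}\label{derivative}
\sum_{n\ge0}h_n'(1)\,t^n=M(t)\sum_{m\ge1}\frac{\sigma_3(m)-7\sigma_1(m)+6m\sigma_0(m)}{4}\,t^m .
\end{equation}
The second says that the value of $h_n$ at a primitive cube root of unity is the number of cyclically symmetric plane partitions of $n$.

The normalized Hirzebruch class of a variety $Z$ has an expansion
\[
\Tn(Z)=c_*(Z)+(y-1)\,c'_*(Z)+\cdots,
\]
whose leading term is the rational MacPherson Chern class \cite{BSY}. Theorem \ref{main} determines the next term for all Hilbert schemes of points on a threefold.

\begin{cor}\label{chern}
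Let $X$ be a smooth quasi-projective threefold, and let $c_j(X)$ be the component of $c_*(X)$ in $H^{BM}_{2j}(X;\Q)$. Then
\begin{multline*}
\sum_{n\ge0}\pi_{n*}c'_*(X^{[n]})\,t^n=\exp\Big(\sum_{m\ge1}\frac{\sigma_2(m)}m\,d^m_*c_*(X)\,t^m\Big)\\
\odot\sum_{m\ge1}\sum_{j=0}^3\Big(\frac{\sigma_3(m)-\sigma_1(m)+6m\sigma_0(m)}4-\frac{j\,\sigma_2(m)}{2m}\Big)d^m_*c_j(X)\,t^m .
\end{multline*}
\end{cor}

For $X=\mathbb P^3$ and $n=8$, the degree of the right-hand side is $180684$. This agrees with the derivative at $\LB=1$ of the motive of $(\mathbb P^3)^{[8]}$ displayed in the introduction of \cite{GMMR}.

Our second result holds in every dimension and removes the smoothness hypothesis from (\ref{source}).

\begin{theorem}\label{singular}
Let $X$ be any quasi-projective scheme over $\C$, and let $\beta_k\in K_0(var/X)$ be the exponents of its punctual Hilbert schemes, defined in {\rm(\ref{beta})}. Then
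\begin{equation}\label{singprod}
\sum_{n\ge0}\pi_{n*}\Ty(X^{[n]})\,t^n=\prod_{k\ge1}(1-t^kd^k_*)^{-\Ty(\beta_k)} .
\end{equation}
If every irreducible component of $X$ has dimension at least $d\ge1$, this series is congruent modulo $y^d$ to
\begin{equation}\label{singcong}
\Big(1+\sum_{n\ge1}\frac{t^n\,d^n_*}{(1-y)(1-y^2)\cdots(1-y^{n-1})}\Big)^{\Ty(X)} .
\end{equation}
In particular, $\pi_{n*}T_{0*}(X^{[n]})=T_{0*}(X^{(n)})$ for all $n$ if $X$ has no isolated points.
\end{theorem}

For $X$ smooth of dimension $d$ one has $\beta_k=\alpha_k\cdot[id_X]$, so (\ref{singprod}) contains (\ref{source}). This extension is formal, and is close to the relative exponentials of \cite{R} and the motivic Euler products of \cite{Bi}. The congruence is the substantive part. For $\C^d$ the corresponding motivic congruence was proved in \cite{GMMR} modulo $\LB^{d-n+2}$, which is an empty statement for large $n$; see also \cite{HJNTY,AGMMR}. The modulus $y^d$ is best possible, as ${\rm Hilb}^2_{\C^d,0}=\mathbb P^{d-1}$ shows. The last assertion extends the Todd class formula given in \cite{CMOSY} for smooth surfaces.

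For threefolds, the two theorems together determine every $a_k$ modulo
\[
y^3(y-1)(y^3-1)=\chi_{-y}(SL_3)/(y+1).
\]
We do not determine the whole polynomials $a_k$. In particular, the value $y=-1$, which corresponds to $L$-classes, remains open.

\medskip

We now recall the notation of \cite{CMOSY}. All series of homology classes lie in the Pontrjagin ring
\[
PH_*(X)=\prod_{n\ge0}\big(H^{BM}_{even}(X^{(n)})\otimes\Q[y]\big)\,t^n,
\]
whose product $\odot$ comes from the addition of cycles. The map $d^r:X\to X^{(r)}$ is the diagonal. The operation $\Psi_r$ multiplies $H^{BM}_{2j}$ by $r^{-j}$ and sends $y$ to $y^r$. For a class $\xi$ on $X$ one sets
\begin{equation}\label{homexp}
(1-t^kd^k_*)^{-\xi}:=\exp\Big(\sum_{r\ge1}d^{kr}_*\Psi_r(\xi)\frac{t^{kr}}r\Big).
\end{equation}
The expression $(1+\sum f_nt^nd^n_*)^{\xi}$ means $\prod_k(1-t^kd^k_*)^{-e_k\xi}$, where the \emph{Euler exponents} $e_k(y)$ are defined by
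\begin{equation}\label{log}
\log\Big(1+\sum_{n\ge1}f_n(y)t^n\Big)=\sum_{k,r\ge1}e_k(y^r)\frac{t^{kr}}r .
\end{equation}
The ideals generated by $y^d$ and by $(y-1)(y^3-1)$ are stable under $y\mapsto y^r$. All these operations therefore make sense modulo either ideal.

\medskip

The main work is the proof of (\ref{derivative}). While $h_n(1)$ counts fixed points of the torus $(\C^*)^3$, the number $h_n'(1)$ is the Euler characteristic of the space of one-dimensional orbits. We refine it to a Laurent polynomial $\Theta$, which records the weights of these orbits. Theorem \ref{key} identifies an antisymmetrization of $\Theta$ with the sum of the virtual tangent characters of \cite{MNOP} over all plane partitions. Formula (\ref{derivative}) follows on applying a piecewise linear functional.

To prove Theorem \ref{key}, we use that every one-dimensional orbit is fixed by a diagonal involution in $SL_3$. A sequence of reflections relates the fixed locus of that involution to Hilbert schemes of half as many points on a crepant resolution, and this gives an induction. For Euler characteristics, such reflections are known from the mutation of quiver Grassmannians \cite{DWZ} and from the wall-crossing of Nagao and Nakajima \cite{NN,N}; see also \cite{Y}. The new point is that they preserve the difference between the two sides of Theorem \ref{key}.

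\section{Relative power structures}

In this section we prove Theorem \ref{singular}. The later sections do not depend on it.

\subsection{The product formula}
The group $K_0(var/X)$ is a ring under fibre product over $X$. Fibrewise symmetric powers give it a pre-lambda structure
\[
\lambda_t(Y)=\sum_{n\ge0}[{\rm Sym}^n_XY]\,t^n .
\]
Let $H_n(X)\to X$ be the inverse image under $\pi_n$ of the small diagonal. Its fibre over $p$ consists of the ideals of colength $n$ in $\mathcal O_{X,p}$. Define $\beta_k$ by
\begin{equation}\label{beta}
H(t):=1+\sum_{n\ge1}[H_n(X)]\,t^n=\prod_{k\ge1}\lambda_{t^k}(\beta_k).
\end{equation}

Let $A(t)=1+\sum[A_n]t^n$ have coefficients in the Grothendieck \emph{semi}-ring of quasi-projective $X$-varieties. Consider the finite subsets of $\coprod A_n$ which map injectively to $X$. Giving points of $A_n$ multiplicity $n$, we map them to the symmetric products of $X$. This defines an element
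\[
\Conf(A)\in\prod_nK_0(var/X^{(n)})\,t^n .
\]
As in \cite{GLM}, a configuration for a product $AB$ is the same as a pair of configurations for $A$ and $B$. Hence $\Conf(AB)=\Conf(A)\odot\Conf(B)$. Decomposing subschemes and cycles according to their supports in $X$ gives
\[
\Conf(H)=\sum_n[X^{[n]}\to X^{(n)}]\,t^n,\qquad
\Conf(\lambda_{t^k}(Y))=\sum_n[Y^{(n)}\to X^{(kn)}]\,t^{kn}.
\]

We claim that
\begin{equation}\label{sym}
\Ty\Conf(\lambda_{t^k}(Y))=(1-t^kd^k_*)^{-\Ty([Y\to X])} .
\end{equation}
The transformation $\Ty$ commutes with proper push-forward and with exterior products, hence with $\odot$. So both sides turn scissor relations into products, and we may assume that $Y\to X$ is proper. In that case (\ref{sym}) is the push-forward of the formula
\[
\sum_n\Ty(Y^{(n)})\,t^n=(1-td_*)^{-\Ty(Y)},
\]
which holds for every quasi-projective variety $Y$ by \cite{CMSSY}.

Next we choose $X$-varieties $Y_k,Y_k'$ such that, over the semi-ring,
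\[
H(t)\prod_k\lambda_{t^k}(Y_k')=\prod_k\lambda_{t^k}(Y_k).
\]
This is done inductively. If the two sides, formed with the factors of index less than $k$, agree modulo $t^k$, let $Y_k$ and $Y_k'$ be the coefficients of $t^k$ on the left and on the right. Then $\beta_k=[Y_k]-[Y_k']$. Applying $\Conf$ and (\ref{sym}) proves (\ref{singprod}).

\subsection{The congruence}
Let $H_{n,g}\subset H_n(X)$ be the locus of ideals with exactly $g$ minimal generators. The following is M\"obius inversion in a lattice of submodules, in the manner of \cite{So}.

\begin{lemma}\label{mobius}
In $K_0(var/X)[[t]]$ one has
\[
(1-t)+\sum_{n\ge1}\sum_g[H_{n,g}]\,t^n\prod_{j=0}^{g-1}(1-\LB^jt)=1 .
\]
\end{lemma}

\begin{proof}
We use the identity
\[
\prod_{j<g}(1-\LB^jt)=\sum_j(-1)^j\LB^{\binom j2}[{\rm Gr}(j,g)]\,t^j .
\]
It shows that the coefficient of $t^n$ on the left is $\sum_j(-1)^j\LB^{\binom j2}[F_{n,j}]$. Here $F_{n,j}$ parametrizes a point $p$ and ideals $\mm_pI'\subset I\subset I'\subset\mathcal O_{X,p}$, with $I$ of colength $n$ and $\dim I'/I=j$. The term $1-t$ accounts for $I'=\mathcal O_{X,p}$.

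Now forget $I'$. Over the locus where the socle of $\mathcal O_{X,p}/I$ has dimension $e$, the space $F_{n,j}$ is a ${\rm Gr}(j,e)$-bundle. If $n\ge1$ then $e\ge1$, and the sum over $j$ vanishes by the same identity at $t=1$.
\end{proof}

By Krull's height theorem, only $g\ge d$ occurs for $n\ge1$. Lemma \ref{mobius} therefore gives
\[
H(t)\equiv F(t):=1+t\prod_{j=0}^{d-1}(1-\LB^jt)^{-1}\pmod{\LB^d}.
\]
The map $(Y\times\C)^{(n)}\to Y^{(n)}$ is piecewise a vector bundle of rank $n$ (Totaro's lemma; see \cite[Lemma 4.4]{G} and its proof). Hence $\lambda_t(\LB\beta)=\lambda_{\LB t}(\beta)$. In particular $\lambda_t(\beta)\equiv1$ modulo $\LB^d$ whenever $\LB^d$ divides $\beta$.

By induction on $k$, all exponents of $H/F$ are thus divisible by $\LB^d$. So $\beta_k\equiv e_k(\LB)$, where the $e_k$ are the Euler exponents of $F$, and $\Ty(\beta_k)\equiv e_k(y)\Ty(X)$ modulo $y^d$. Finally, Euler's identity
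\[
\prod_{j\ge0}(1-y^jt)^{-1}=\sum_{m\ge0}\frac{t^m}{(1-y)\cdots(1-y^m)}
\]
gives (\ref{singcong}). At $y=0$ the base of (\ref{singcong}) is the geometric series, and the last assertion of Theorem \ref{singular} follows from (\ref{sym}). \hfill$\square$

\section{Orbit characters}

\subsection{Definition and first properties}
Let $R=\C[x_1,x_2,x_3]$ and $\TT=(\C^*)^3$, and let the monomial $x^w$ have weight $w\in\Z^3$. Then $\TT$ acts on $\C^3={\rm Spec}\,R$ with character $\sum x_i^{-1}$. We put
\[
z=x_3,\qquad u=x_1x_2,\qquad\kappa=uz,\qquad\Pi=(1-x_1)(1-x_2)(1-x_3).
\]
A bar denotes the involution $x^w\mapsto x^{-w}$. In formulae, a $\Z^3$-graded module stands for its character.

For a constructible set $Y$, let $\chi'(Y)$ be the derivative of $\chi_{-y}(Y)$ at $y=1$. If a torus acts on $Y$, the union of the $j$-dimensional orbits can be cut into pieces $(\C^*)^j\times B$. Therefore orbits of dimension at least two contribute nothing to $\chi'(Y)$, and the one-dimensional orbits contribute the Euler characteristic of their orbit space.

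All $\TT$-varieties below embed equivariantly in projective spaces with linear action. They have finitely many stabilizers, and the sets in the next definition are constructible.

\begin{defn}
Let $0\ne w\in\Z^3$. A point $p$ of a $\TT$-variety $Y$ has \emph{type} $w$ if its stabilizer is $\ker w$ and $\lim_{\varepsilon\to0}\rho(\varepsilon)p$ exists in $Y$ for one, equivalently every, cocharacter $\rho$ with $\langle w,\rho\rangle>0$. Let $Y_w$ be the set of these points. The \emph{orbit character} of $Y$ is
\[
\Theta(Y):=\sum_w\chi'(Y_w)\,x^w=\sum_w\chi(Y_w/\TT)\,x^w .
\]
\end{defn}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $\Theta(Y\times Y')=\Theta(Y)\chi(Y')+\chi(Y)\Theta(Y')$.
\item[(b)] If $Y$ is a representation without invariants, $\Theta(Y)$ is its character.
\item[(c)] If $Y$ is projective with finitely many fixed points, then $\overline{\Theta(Y)}=\Theta(Y)$, and the sum of the coefficients of $\Theta(Y)$ is $2\chi'(Y)$.
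\item[(d)] $\Theta(Y)=\Theta(U)$ for any $\TT$-stable open set $U$ containing $Y^\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $\TT\times\TT$ acts on $(Y\times Y')_w$. Pairs of non-fixed points have two-dimensional orbits and can be discarded. This proves (a), which reduces (b) to the case of a line. In (c), each one-dimensional orbit has exactly two types, $w$ and $-w$. For (d), note that the limits in the definition are fixed points.
\end{proof}

\subsection{The Hilbert scheme of $\C^3$}
Write $H_n={\rm Hilb}^n_{\C^3,0}$. The fixed points in $(\C^3)^{[n]}$ are the monomial ideals. They correspond to the plane partitions $\pi\subset\Z^3_{\ge0}$ of size $n$.

\begin{lemma}\label{monomial}
If $0\neq w\in\Z^3_{\ge0}$, every ideal in $H_n$ fixed by $\ker w$ is monomial.
\end{lemma}

\begin{proof}
Each eigenspace of $\ker w$ in $R$ has the form $x^v\C[x^w]$. The ideal meets it in a $\C[x^w]$-submodule containing a monomial. Such a submodule is generated by a monomial.
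\end{proof}

\begin{lemma}\label{axes}
One has
\[
\sum_n\Theta\big((\C^3)^{[n]}\big)t^n=\sum_n\Theta(H_n)t^n+M(t)\sum_{j,k\ge1}k\,(x_1^{-j}+x_2^{-j}+x_3^{-j})\,t^{jk}.
\]
\end{lemma}

\begin{proof}
Consider a subscheme outside $H_n$ with a one-dimensional orbit. The identity component of its stabilizer fixes a non-zero point of $\C^3$. That point lies on an axis, say the $z$-axis, and the ideal is homogeneous in $x_1$ and in $x_2$.

A subscheme with this homogeneity is a union of translates of monomial subschemes along the $z$-axis. It is fixed by the $j$-th roots of unity exactly when it comes from a plane partition at the origin and a finite subset of $\C^*/\mu_j$ labelled by non-empty plane partitions. By the power structure of \cite{GLM}, the $\chi_{-y}$-genera of these fixed loci have generating series
\[
M(t)\prod_{k\ge1}\Big(\frac{1-t^{jk}}{1-yt^{jk}}\Big)^k .
\]
Its derivative at $y=1$ is $M(t)\sum_{j\mid j'}\sum_kk\,t^{j'k}$. Hence the points with stabilizer exactly $\ker(0,0,j)$ contribute $M(t)\sum_kk\,t^{jk}$. Their only type is $(0,0,-j)$, since a limit exists precisely when the $z$-axis is contracted.
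\end{proof}

\subsection{Submodules of $\C[z]$-modules}
Let $E$ be a finitely generated $\C[z]$-module of rank $r$ with torsion submodule $\tau$. We compare two families of submodules $E'\subset E$:
\begin{itemize}
\item $\mathcal F^{\rm cof}$ consists of those of finite colength, weighted by $t^{\dim E/E'}$;
\item $\mathcal F^{\rm fin}$ consists of the submodules of $\tau$, weighted by $t^{\dim E'}$.
\end{itemize}
Each family is a disjoint union of Quot schemes. A subscript $t$ on an invariant denotes its weighted sum over these schemes.

\begin{lemma}\label{euler}
Suppose that a closed subgroup $S\subset\TT$ acts on $E$, compatibly with its action on $z$. Then
\[
\chi_t\big((\mathcal F^{\rm cof})^S\big)=(1-t)^{-r}\chi_t\big((\mathcal F^{\rm fin})^S\big).
\]
\end{lemma}

\begin{proof}
The module $E$ is graded by the characters of $S$. Euclidean division preserves homogeneity, so the Smith normal form writes $E$ as a sum of cyclic graded modules. By localizing for the torus which scales the summands, we may assume that $E$ is cyclic.

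If $E$ is free, the monic homogeneous polynomials of a given degree in $z$ form an affine space, and both sides equal $(1-t)^{-1}$. If $E=\C[z]/(f)$, its graded submodules correspond to the monic homogeneous divisors $g$ of $f$. The involution $g\mapsto f/g$ exchanges length and colength.
\end{proof}

Now suppose that $E=\bigoplus E_i$ is $\Z^3$-graded. Assume that $E_i$ is cyclic of length $m_i\le\infty$, with generator of character $g_i$, and that the $g_i$ have distinct bidegrees in $x_1,x_2$. The fixed points of either family are the sums $E'=\bigoplus E_i'$ of graded submodules. For such a point put
\[
v(E'):=\Hom_{\C[z]}(E',E/E')-\Ext^1_{\C[z]}(E',E/E')=(1-\bar z)\,\overline{E'}\,(E-E').
\]
Characters of infinite modules are read as rational functions. Let $v_t$ be the weighted sum of $v$ over the fixed points.

\begin{lemma}\label{fibre}
In this situation,
\[
(\Theta_t-v_t)(\mathcal F^{\rm cof})=(1-t)^{-r}\,(\Theta_t-v_t)(\mathcal F^{\rm fin}).
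\]
\end{lemma}

\begin{proof}
We first show that, in either family, $\Theta$ is the sum over fixed points of
\begin{equation}\label{theta}
\theta(E')=\sum_{i\ne j}\Hom(E_i',E_j/E_j')+\sum_{m_i=\infty}\Hom(E_i',E_i/E_i').
\end{equation}
Let $D$ be the torus scaling the $E_i$. Only the one-dimensional orbits of $\TT\times D$ contribute to $\Theta$. The $D$-fixed locus is a disjoint union of products of spaces of monic polynomials. By Lemma \ref{basic}(b), it contributes the second sum in (\ref{theta}).

Consider a one-dimensional orbit which is not fixed by $D$. Its stabilizer surjects onto $\TT$. Its stabilizer in $D$ has codimension one and must act by the same character on two summands $E_i,E_j$. So it is the subtorus on which these two characters agree.

Choose an order for the pair $i,j$. A submodule in the orbit is the sum of graded submodules $E_h'\subset E_h$, for $h\ne i,j$, and of a submodule of $E_i\oplus E_j$. The latter has graded projection $E_i'$ to $E_i$ and graded intersection $E_j'$ with $E_j$. It is determined by the graph of a non-zero homogeneous map $\phi:E_i'\to E_j/E_j'$. Conversely, every such $\phi$ gives an orbit of this kind. The weights of $\Hom(E_i',E_j/E_j')$ are non-zero and have multiplicity one. The weight of $\phi$ is one type of the orbit, and the other order of $i,j$ gives the opposite type. This proves (\ref{theta}).

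Put $l_i=\dim E_i'$ and $c_i=\dim E_i/E_i'$. Then $\theta(E')-v(E')$ equals
\begin{equation}\label{difference}
\sum_{m_i<\infty}\ \sum_{j\ne i}\ \sum_{0\le h<\min(l_i,c_j)}g_j\bar g_i\,z^{h-m_i}
\;+\sum_{m_i<\infty}z^{-m_i}\frac{(1-z^{l_i})(1-z^{c_i})}{1-z}.
\end{equation}
The first part is $\sum_{i\ne j}\Ext^1(E_i',E_j/E_j')$, and the second comes from the diagonal torsion terms of $v$.

The total weights of the fixed points in the two families differ by the factor $(1-t)^{-r}$. It remains to show that (\ref{difference}) has the same weighted average in both.

In $\mathcal F^{\rm cof}$ the $c_i$ vary independently, with weights $t^{c_i}$. In $\mathcal F^{\rm fin}$ the $l_i$ of the torsion summands vary independently, with weights $t^{l_i}$, and $c_j=\infty$ for each free summand. The second part of (\ref{difference}) is symmetric in $l_i,c_i$, so its averages agree.

For the first part, write $[m]=(1-t^m)/(1-t)$ with $t^\infty=0$, and fix $i\ne j$ with $m_i<\infty$ and $h<\min(m_i,m_j)$. In both families, the weighted proportion of fixed points with $l_i>h$ and $c_j>h$ is
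\[
t^{h+1}\,\frac{[m_i-h]\,[m_j-h]}{[m_i+1]\,[m_j+1]} .
\]
The factor $t^{h+1}$ comes from $j$ in $\mathcal F^{\rm cof}$ and from $i$ in $\mathcal F^{\rm fin}$.
\end{proof}

\section{Orbit characters and virtual tangent spaces}

For a Laurent polynomial $f$ put $\partial f=f-\kappa^{-1}\bar f$. Since $\partial f=\partial(-\kappa^{-1}\bar f)$, we have
\begin{equation}\label{rule}
\partial\big[(1-\bar z)f\big]=\partial\big[(1-\bar z)\,\bar u\,\bar f\,\big].
\end{equation}
For a plane partition $\pi$ put
\[
Q_\pi=\sum_{w\in\pi}x^w,\qquad V(\pi)=\partial Q_\pi-\bar\Pi\,Q_\pi\bar Q_\pi .
\]
Up to inversion of the variables, $V(\pi)$ is the virtual tangent character of \cite{MNOP}. We use only the displayed definition.

\begin{theorem}\label{key}
For every $n\ge0$,
\[
\partial\,\Theta\big((\C^3)^{[n]}\big)=\sum_{|\pi|=n}V(\pi).
\]
\end{theorem}

We denote the left side minus the right side by $\delta_n(x_1,x_2,x_3)$.

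\subsection{Graded Quot schemes}
The \emph{parity} of $x^w$ is $w_1+w_2$ modulo $2$. We write $f^{\rm ev}$ for the even part of $f$, and $R^{\rm ev}$ for the even subring of $R$. Let $\pp=(x_1,x_2)$. Put $J_k=\pp^k$ for $k\ge0$, and $J_{-1}=R$. Write $J_k=J_k^+\oplus J_k^-$, where $J_k^+$ has the parity of $k$. For all $k\ge-1$,
\[
J_{k+1}^+=J_k^-,\qquad J_{k+1}^-=x_1J_k^-+x_2J_k^-\subset J_k^+ .
\]
The quotient $J_k^+/J_{k+1}^-$ is free of rank $k+1$ over $\C[z]$. Its character is $\eta_k/(1-z)$, where
\[
\eta_k=\frac{x_1^{k+1}-x_2^{k+1}}{x_1-x_2},\qquad\eta_{k+1}=(x_1+x_2)\eta_k-u\eta_{k-1}\qquad(k\in\Z).
\]

Let $\QQ_k(a,b)$ be the variety of $R$-submodules $N=N^+\oplus N^-$ of $J_k$ such that $Q^\pm=J_k^\pm/N^\pm$ have dimensions $a$ and $b$. At a $\TT$-fixed point, with $Q=Q^++Q^-$, define
\begin{equation}\label{Vdef}
V(N):=\Big(\partial\big[(\bar\eta_k-\bar u\bar\eta_{k-1})Q\big]-\bar\Pi\,Q\bar Q\Big)^{\rm ev}.
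\end{equation}
Separating the even and odd parts of $\bar\Pi$ gives
\begin{multline}\label{Vexp}
V(N)=\partial\Big[\bar\eta_kQ^+-\bar u\bar\eta_{k-1}Q^-\\
-(1-\bar z)\big(Q^+\overline{Q^+}+Q^-\overline{Q^-}-(\bar x_1+\bar x_2)Q^+\overline{Q^-}\big)\Big].
\end{multline}
By (\ref{rule}), we may exchange $Q^+$ and $Q^-$ in the last term. Put
\[
\delta_k(a,b)=\partial\Theta(\QQ_k(a,b))-\sum_{N\in\QQ_k(a,b)^\TT}V(N),
\]
\[
Z_k(t,s)=\sum_{a,b}\chi(\QQ_k(a,b))\,t^as^b,\qquad D_k(t,s)=\sum_{a,b}\delta_k(a,b)\,t^as^b .
\]

For $k=-1$ and $k=0$ we have $\eta_k-u\eta_{k-1}=1$. Therefore
\begin{equation}\label{swap}
Z_{-1}(t,s)=Z_0(s,t),\qquad D_{-1}(t,s)=D_0(s,t).
\end{equation}
The varieties $\QQ_0(a,b)$ with $a+b=n$ form the fixed locus of $\iota=(-1,-1,1)$ in $(\C^3)^{[n]}$. A point of type $w$ lies in this locus if and only if $x^w$ is even. Hence
\begin{equation}\label{even}
\delta_n^{\rm ev}=\sum_{a+b=n}\delta_0(a,b).
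\end{equation}

\subsection{Reflections}

\begin{prop}\label{reflection}
Let $k\ge-1$. The variety $\QQ_{k+1}(b,a')$ is empty unless $a'\le2b$, and
\begin{align*}
Z_k(t,s)&=(1-t)^{-k-1}Z_{k+1}(st^2,t^{-1}),\\
D_k(t,s)&=(1-t)^{-k-1}D_{k+1}(st^2,t^{-1}).
\end{align*}
\end{prop}

\begin{proof}
Fix $b$. Let $B$ be the Quot scheme of $R^{\rm ev}$-submodules $I$ of colength $b$ in $J_k^-=J_{k+1}^+$. There are equivariant maps
\[
\coprod_a\QQ_k(a,b)\longrightarrow B\longleftarrow\coprod_{a'}\QQ_{k+1}(b,a'),
\]
given by $N\mapsto N^-$ and $N\mapsto N^+$. We give the two sources the weights $t^a$ and $t^{2b-a'}$, and compare them over $B$.

\smallskip
\emph{Step 1: the fibres.} For $I\in B$ put
\[
I_1=x_1I+x_2I,\qquad U=\{f\in J_k^+:\ x_1f,\ x_2f\in I\},
\]
\[
K=J_k^-/I,\qquad A=J_k^+/U,\qquad C=J_{k+1}^-/I_1,\qquad E=U/I_1 .
\]
The Koszul complex of $x_1,x_2$ gives an exact sequence
\[
0\to J_k^+\to J_k^-\oplus J_k^-\to J_{k+1}^-\to0 .
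\]
It contains the exact sequence $0\to U\to I\oplus I\to I_1\to0$. Taking the quotient yields
\begin{equation}\label{koszul}
0\to A\to K\oplus K\to C\to0 .
\end{equation}
In particular $\dim A+\dim C=2b$.

The module $E$ is killed by $x_1^2,x_1x_2,x_2^2$, so it is a finitely generated $\C[z]$-module. The map $E\to J_k^+/J_{k+1}^-$ has kernel contained in $C$, and its cokernel is a quotient of $A$. Hence $E$ has rank $k+1$, and its torsion submodule is $\tau=E\cap C$.

To extend $I$ to a graded submodule of $J_k$ is to choose a $z$-stable subspace between $I_1$ and $U$. The extension lies in $J_{k+1}$ exactly when the corresponding submodule $E'\subset E$ lies in $\tau$. The two fibres over $I$ are therefore $\mathcal F^{\rm cof}$ and $\mathcal F^{\rm fin}$. On them we have, respectively,
\[
a=\dim A+\dim E/E',\qquad 2b-a'=\dim A+\dim E' .
\]
This proves $a'\le 2b$. It also shows that our weights are those of the previous section, multiplied by $t^{\dim A}$. Applying Lemma \ref{euler} with $S=\TT$ over the finitely many fixed points of $B$ proves the formula for $Z_k$.

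\smallskip
\emph{Step 2: non-fixed points of $B$.} Suppose that a point of type $w$ in either source lies over a non-fixed point $I$. Then $I$ has type $jw$ for a unique $j\ge1$.

Conversely, if $I$ has type $jw$, every point over $I$ with stabilizer $\ker w$ has type $w$. Indeed, the map from a Quot scheme to the symmetric product is proper. So it suffices to check that the support of the quotient stays bounded under $\rho(\varepsilon)$ as $\varepsilon\to0$. Away from the $z$-axis, (\ref{koszul}) shows that this support lies over that of $K$, which stays bounded. If it contains a non-zero point of the $z$-axis, then $w$ is a multiple of $(0,0,1)$. In that case $I$ is homogeneous in $x_1$ and in $x_2$ but is not monomial. So $K$ also has a non-zero support point on the $z$-axis, and $\rho$ contracts that axis.

The contribution of these points to the coefficient of $x^w$ in $\Theta$ is thus a sum over $j$ of Euler integrals over $B_{jw}/\TT$. The integrand at $I$ is $1/j$ times the Euler characteristic of the set of points in the fibre with stabilizer $\ker w$. By inclusion and exclusion, this is a linear combination of Euler characteristics of $S$-fixed loci in the fibre, for $\ker w\subset S\subset\ker(jw)$. The coefficients are the same for both sources. By Lemma \ref{euler}, the two weighted contributions differ by the factor $(1-t)^{-k-1}$.

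\smallskip
\emph{Step 3: fixed points of $B$.} Let $I$ be monomial. Then $E$ has a basis of distinct monomials, so Lemma \ref{fibre} applies to it. Put $G=(x_1+x_2)K$. Keeping track of degrees in (\ref{koszul}), we find
\[
C=G-uA,\qquad E=\frac{\eta_k}{1-z}+C-A .
\]
For a Laurent polynomial $W$, let $\Phi(W)$ be the right side of (\ref{Vexp}) with $Q^+=W$ and $Q^-=K$. Thus
\[
\Phi(W)=\Phi(0)+\partial\big[\bar\eta_kW+(1-\bar z)(\bar G-\bar W)W\big].
\]
Expanding, and applying (\ref{rule}) to the term $A\bar W$, we obtain
\begin{equation}\label{Phi}
\Phi(A+W)=\Phi(A)+\partial\big[(1-\bar z)(\bar E-\bar W)W\big].
\end{equation}

At a fixed point of the first fibre, $Q^+=A+(E-E')$. Hence
\begin{equation}\label{Vfibre}
V=\Phi(A)+\partial v(E').
\end{equation}
At a fixed point of the second fibre, $Q^+=K$ and $Q^-=C-E'=G-uW$, where $W=A+\bar uE'$. Substitute these in (\ref{Vexp}) for $k+1$, with $Q^\pm$ exchanged in the last term. By the recursion for $\eta_k$, the linear terms become $\bar\eta_kW-\bar u\bar\eta_{k-1}K$. The quadratic terms become
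\[
(1-\bar z)\big(\bar uG\bar W-W\bar W-K\bar K\big).
\]
So $V=\Phi(W)=\Phi(A+\bar uE')$ by (\ref{rule}). Now (\ref{Phi}), together with (\ref{rule}) for the term $\bar u\bar EE'$, shows that (\ref{Vfibre}) holds on the second fibre too.

Each fibre $\mathcal F$ therefore contributes
\[
t^{\dim A}\Big(\partial(\Theta_t-v_t)(\mathcal F)-\Phi(A)\,\chi_t(\mathcal F)\Big).
\]
By Lemmas \ref{euler} and \ref{fibre}, the two contributions differ by the factor $(1-t)^{-k-1}$. With Step 2, this proves the formula for $D_k$.
\end{proof}

\begin{cor}\label{diagonal}
There is a power series $f$ in one variable, with Laurent polynomial coefficients, such that $D_k(t,s)=f(ts)Z_k(t,s)$ for all $k\ge0$.
\end{cor}

\begin{proof}
Let $\Delta_k(a,b)$ be the coefficient of $t^as^b$ in $D_k/Z_k$, taken to be zero if an index is negative. Proposition \ref{reflection} gives
\[
\Delta_k(a,b)=\Delta_{k+1}(b,2b-a)\qquad(k\ge-1).
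\]
If $a>b$, each application lowers both indices by $a-b$, so $\Delta_k(a,b)=0$. If $a<b$, then $\Delta_0(a,b)=\Delta_{-1}(b,a)=0$ by (\ref{swap}). Hence $D_0/Z_0$ is a series in $ts$. The substitution $(t,s)\mapsto(st^2,t^{-1})$ is injective on monomials and fixes $ts$. So $D_k/Z_k$ is the same series for every $k$.
\end{proof}

\subsection{The crepant resolution}
Let $\widetilde Y$ be the blow-up of $\C^3$ along $\pp$, and let $Y=\widetilde Y/\iota$. For a basis $\ell,\ell'$ of the linear forms in $x_1,x_2$, put $\zeta=\ell'/\ell$. The chart ${\rm Spec}\,\C[\ell,\zeta,z]$ of $\widetilde Y$ covers the chart
\[
Y_\ell={\rm Spec}\,\C[\ell^2,\zeta,z]
\]
of $Y$. The next proof makes explicit a known instance of the McKay correspondence; compare \cite{NN,N}.

\begin{prop}\label{resolution}
If $k\ge n$ and $\delta_j=0$ for all $j\le n$, then $\delta_k(n,n)=0$.
\end{prop}

\begin{proof}
Let $\Omega_\ell\subset\QQ_k(n,n)$ be the open set where $\ell:Q^+\to Q^-$ is bijective, and let $\Omega=\bigcup_\ell\Omega_\ell$.

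We first show that $\Omega$ contains every fixed point $N$. Consider the forms of degree $e\ge k$ in $x_1,x_2$, with $e\equiv k$ modulo $2$, multiplied by a fixed power of $z$. This space has dimension $e+1>n$, so it contains a monomial $m\in N$. The corresponding space in degree $e+1$ is spanned by $x_1m$ and the multiples of $x_1+x_2$. Thus $x_1+x_2:Q^+\to Q^-$ is surjective, and hence bijective.

Next, $\Omega\cong Y^{[n]}$ equivariantly. Given $W\in Y^{[n]}$, restrict the line bundle $\pp^k\mathcal O_{\widetilde Y}$ to the inverse image of $W$, and let $Q$ be its space of sections. There is an $\ell$ with $W\subset Y_\ell$, and then
\[
Q=\ell^k\mathcal O_W\oplus\ell^{k+1}\mathcal O_W .
\]
The map $\pp^k\to Q$ is onto, since $1,\zeta,\dots,\zeta^k$ generate $\mathcal O_W$ over $\C[\ell^2,z]$. This defines a morphism $Y^{[n]}\to\Omega$, under which the inverse image of $\Omega_\ell$ is $Y_\ell^{[n]}$.

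Conversely, given a point of $\Omega_\ell$, let $\zeta$ act on $Q^+$ as $\ell^{-1}\ell'$, and transport this action to $Q^-$ by $\ell$. Then $Q$ is a $\C[\ell,\zeta,z]$-module on which $\ell'=\ell\zeta$. Let $q$ be the image of $\ell^k$. Since $\ell$ is injective on $Q^+$, the image of $\ell^{k-i}\ell'^{\,i}$ is $\zeta^iq$. So $q$ generates $Q^+$ over $\C[\ell^2,\zeta,z]$, and defines a point of $Y_\ell^{[n]}$. These constructions work in families and are inverse to each other.

By Lemma \ref{basic}(d), $\Theta(\QQ_k(n,n))=\Theta(Y^{[n]})$. The two fixed points of $Y$ are the origins of $Y_{x_1}$ and $Y_{x_2}$. For a generic cocharacter, their attracting sets are disjoint and lie in the respective charts. A finite subscheme has a limit exactly when it is supported on these sets. Splitting it accordingly preserves stabilizers, so
\begin{equation}\label{charts}
\Theta(Y^{[n]})=\sum_{n_1+n_2=n}\Theta\big(Y_{x_1}^{[n_1]}\times Y_{x_2}^{[n_2]}\big).
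\end{equation}

The two charts have coordinates $(x_1^2,x_2/x_1,z)$ and $(x_2^2,x_1/x_2,z)$. In both cases the product of the coordinates is $\kappa$. A fixed point of $Y^{[n]}$ is a pair of plane partitions $\pi_1,\pi_2$. Let $Q_1,Q_2$ be their characters in these coordinates. Then
\[
Q=x_1^k(1+x_1)Q_1+x_2^k(1+x_2)Q_2 .
\]
We have
\begin{align*}
\big((\bar\eta_k-\bar u\bar\eta_{k-1})\,x_1^k(1+x_1)\big)^{\rm ev}&=1,\\
\big(\bar\Pi(1+x_1)(1+\bar x_1)\big)^{\rm ev}&=(1-\bar x_1^2)(1-x_1\bar x_2)(1-\bar z),\\
\big(\bar\Pi(1+x_1)(1+\bar x_2)\big)^{\rm ev}&=0,
\end{align*}
and the same identities with $x_1,x_2$ exchanged. By (\ref{Vdef}), $V(N)$ is therefore $V(\pi_1)+V(\pi_2)$, each term being written in the coordinates of its chart.

Let $p(j)$ be the number of plane partitions of $j$. By (\ref{charts}) and Lemma \ref{basic}(a),
\[
\delta_k(n,n)=\sum_{j=0}^np(n-j)\big(\delta_j(x_1^2,x_2/x_1,z)+\delta_j(x_2^2,x_1/x_2,z)\big)=0 .\qedhere
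\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The theorem is trivial for $n=0$. Suppose that $\delta_j=0$ for $j\le n$, and take $k\ge n$. By Proposition \ref{resolution}, the coefficients of $(ts)^j$ in $D_k$ vanish for $j\le n$. Since $Z_k$ has constant term $1$, the series $f$ of Corollary \ref{diagonal} has order at least $n+1$. Hence $D_0$ has no terms of total degree at most $2n+1$. By (\ref{even}), $\delta_j^{\rm ev}=0$ for $j\le2n+1$.

The polynomial $\delta_j$ is symmetric in $x_1,x_2,x_3$, and any $w\in\Z^3$ has two entries of the same parity. So $\delta_j=0$ for $j\le2n+1$, which completes the induction.
\end{proof}

\section{Proof of the main result}

\subsection{The derivative at $y=1$}

\begin{prop}\label{firstorder}
Formula {\rm(\ref{derivative})} holds.
\end{prop}

\begin{proof}
For $v\in\mathbb R^3$ put
\[
\varphi(v)=v_1+v_2+v_3-\sum_{i<j}{\rm median}(v_i,v_j,0).
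\]
This function is odd. It equals $\max v-\min v$ if all entries of $v$ are positive, and $\max v+\min v$ if $v$ has entries of both signs. Define a linear functional on Laurent polynomials by
\[
\mathcal L(x^w)=\varphi\big(w_1+\tfrac12,\,w_2+\tfrac12,\,w_3+\tfrac12\big).
\]
Since $\varphi$ is odd, $\mathcal L(\partial f)=2\mathcal L(f)$. Each summand of $\varphi$ omits a variable, so $\mathcal L$ vanishes on the multiples of $\bar\Pi$. Theorem \ref{key} therefore gives
\begin{equation}\label{moment}
\mathcal L\,\Theta\big((\C^3)^{[n]}\big)=\sum_{|\pi|=n}\sum_{w\in\pi}(\max w-\min w)
=\frac32\sum_{|\pi|=n}\sum_{w\in\pi}|w_1-w_2| .
\end{equation}
The second equality uses $\max w-\min w=\frac12\sum_{i<j}|w_i-w_j|$ and symmetry.

The trace generating function of plane partitions \cite{Ga} is
\[
\sum_\pi\prod_{w\in\pi}q_{w_1-w_2}=\prod_{a,b\ge0}(1-q_{-a}q_{-a+1}\cdots q_b)^{-1}.
\]
Set $q_i=tq^{|i|}$ and differentiate at $q=1$. Since
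\[
\sum_{a+b+1=k}\Big(\binom{a+1}2+\binom{b+1}2\Big)=\frac{k^3-k}3,
\]
the right side of (\ref{moment}) has generating series $\frac12M(t)\sum_m(\sigma_3(m)-\sigma_1(m))t^m$.

Now consider the left side. By Lemma \ref{monomial}, every exponent $w$ occurring in $\Theta(H_n)$ has a positive and a negative entry. For such $w$, $\mathcal L(x^w)=\max w+\min w+1$. The function $\max w+\min w$ is odd, so Lemma \ref{basic}(c) gives $\mathcal L\,\Theta(H_n)=2h_n'(1)$. Also $\mathcal L(x_i^{-j})=1-j$ for $j\ge1$. By Lemma \ref{axes}, the left side of (\ref{moment}) has generating series
\[
2\sum_nh_n'(1)t^n+3M(t)\sum_m\big(\sigma_1(m)-m\sigma_0(m)\big)t^m .
\]
Equating the two series gives (\ref{derivative}).
\end{proof}

\subsection{Cube roots of unity}
Let $\omega$ be a primitive cube root of unity. The next statement is an instance of cyclic sieving in the sense of \cite{RSW}.

\begin{prop}\label{cyclic}
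The number $h_n(\omega)$ counts the plane partitions of $n$ which are invariant under cyclic permutation of the coordinates.
\end{prop}

\begin{proof}
The rational equivariant cohomology
\[
H^*_{GL_3}(H_n)=H^*_\TT(H_n)^{S_3}
\]
is finitely generated over $H^*(BGL_3)=\Q[c_1,c_2,c_3]$. It carries a functorial mixed Hodge structure \cite{D}, with $c_i$ of type $(i,i)$. To a graded mixed Hodge structure $W$ attach the series $\sum(-1)^i\dim{\rm Gr}^p_FW^i\,y^p$. Approximating $BGL_3$ by Grassmannians and filtering by Schubert cells shows that the series of $H^*_{GL_3}(H_n)$ is
\[
\frac{h_n(y)}{(1-y)(1-y^2)(1-y^3)} .
\]

By Lemma \ref{monomial}, the stabilizer of a non-fixed point of $H_n$ does not contain $\ker(1,1,1)$. It is thus killed by some weight $w\notin\Z(1,1,1)$. By the localization theorem \cite{AB}, a product of such weights annihilates the kernel and cokernel of
\[
H^*_\TT(H_n)\to H^*_\TT(H_n^\TT).
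\]
The common zeros of $c_1,c_2$ in the Lie algebra of $\TT$ are the multiples of $(1,\omega,\omega^2)$ and of $(1,\omega^2,\omega)$. No weight $w\notin\Z(1,1,1)$ vanishes at either vector. So the kernel and cokernel, and their $S_3$-invariants, are finitely generated over $\Q[c_1,c_2]$. As ${\rm Gr}_F$ is exact, their series are polynomials divided by $(1-y)(1-y^2)$, and have no pole at $\omega$.

By Molien's formula, the series of $H^*_\TT(H_n^\TT)^{S_3}$ is
\[
\frac16\sum_{g\in S_3}\frac{\#(H_n^\TT)^g}{\det(1-yg)} .
\]
Multiply both series by $(1-y)(1-y^2)(1-y^3)$ and set $y=\omega$. Only the two $3$-cycles contribute, and $(1-\omega)(1-\omega^2)=3$. The assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The $a_k$ are the Euler exponents of $\sum h_nt^n$. Differentiating (\ref{log}) at $y=1$ and using Proposition \ref{firstorder}, we get
\begin{equation}\label{divisorsum}
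\sum_{k\mid m}a_k'(1)=\frac{\sigma_3(m)-7\sigma_1(m)+6m\sigma_0(m)}4 .
\end{equation}
The function $k\mapsto\sum_{i=1}^k\gcd(i,k)$ is the Dirichlet convolution of the identity function with Euler's totient. Its sum over the divisors of $m$ is therefore $m\sigma_0(m)$. M\"obius inversion gives
\[
a_k'(1)=\frac14\Big(k^3-7k+6\sum_{i=1}^k\gcd(i,k)\Big)=3\binom k2+3\gamma_k=b_k'(1).
\]

Next we use the enumeration of cyclically symmetric plane partitions in a box by Mills, Robbins and Rumsey \cite{MRR}. In the limit of an infinite box, their generating series is
\[
\prod_{k\ge1}\frac{1-t^{3k-1}}{(1-t^{3k-2})(1-t^{3k})^{\lfloor(k+1)/3\rfloor}} .
\]
This is the value at $y=\omega$ of
\[
\prod_{k\ge1}\ \prod_{j=k-1}^{2k-2}(1-y^jt^k)^{-1},
\]
as one sees by grouping the exponents $j$ modulo $3$. At $y=1$ the same product is $M(t)$. By Proposition \ref{cyclic}, it is thus congruent to $\sum h_nt^n$ modulo $y^3-1$. Comparing Euler exponents gives $a_k\equiv b_k$ modulo $y^3-1$.

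Together with $a_k'(1)=b_k'(1)$, this proves $a_k\equiv b_k$ modulo $(y-1)(y^3-1)$. Formula (\ref{maineq}) now follows from (\ref{source}) and (\ref{homexp}).

Finally, normalization multiplies $H^{BM}_{2j}$ by $(1-y)^{-j}$, and commutes with $\odot$ and with push-forward. It turns (\ref{source}) into
\begin{multline}\label{normalized}
\log\sum_n\pi_{n*}\Tn(X^{[n]})\,t^n\\
=\sum_{k,r\ge1}\sum_{j=0}^3\frac{t^{kr}}r\,a_k(y^r)\Big(\frac{1+y+\dots+y^{r-1}}r\Big)^{j}d^{kr}_*\,\widehat T_{(-y^r)*}(X)_j ,
\end{multline}
where the subscript $j$ denotes the component in $H^{BM}_{2j}$. All factors on the right are polynomial in $y$. So $a_k$ may again be replaced by $b_k$ modulo $(y-1)(y^3-1)$. \hfill$\square$

\section{MacPherson-Chern classes}

It remains to deduce Corollary \ref{chern}. For smooth $X$, the class $\Tn(X)$ is Poincar\'e dual to the multiplicative class of the tangent bundle attached to the series
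\[
\frac{\alpha(1-y)}{1-e^{-\alpha(1-y)}}+\alpha y\equiv1+\frac{1+y}2\,\alpha\pmod{(y-1)^2};
\]
see \cite{BSY}. For a threefold, the component of $c'_*(X)$ in $H^{BM}_{2j}$ is therefore $\frac{3-j}2c_j(X)$.

Since $\sum_{kr=m}k/r=\sigma_2(m)/m$, the value of (\ref{normalized}) at $y=1$ is
\[
\sum_m\frac{\sigma_2(m)}m\,d^m_*c_*(X)\,t^m .
\]
In its derivative at $y=1$, the coefficient of $d^m_*c_j(X)\,t^m$ is
\[
\sum_{kr=m}\Big(a_k'(1)+\frac kr\cdot\frac{j(r-1)+r(3-j)}2\Big)
=\sum_{k\mid m}a_k'(1)+\frac32\sigma_1(m)-\frac{j\,\sigma_2(m)}{2m}.
\]
Substituting (\ref{divisorsum}) and differentiating the exponential of (\ref{normalized}) proves Corollary \ref{chern}. \hfill$\square$

\begin{thebibliography}{AGMMR}

\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem[AGMMR]{AGMMR} A. Aumonier, M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, \emph{Motivic and cohomological stabilisation of the Quot scheme of points}, arXiv:2601.20804.

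\bibitem[BBS]{BBS} K. Behrend, J. Bryan, B. Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013), 111--160.

\bibitem[Bi]{Bi} M. Bilu, \emph{Motivic Euler products and motivic height zeta functions}, Mem. Amer. Math. Soc. 282 (2023).

\bibitem[BSY]{BSY} J.-P. Brasselet, J. Sch\"urmann, S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem[CMOSY]{CMOSY} S. Cappell, L. Maxim, T. Ohmoto, J. Sch\"urmann, S. Yokura, \emph{Characteristic classes of Hilbert schemes of points via symmetric products}, Geom. Topol. 17 (2013), 1165--1198; arXiv:1204.0473.

\bibitem[CMSSY]{CMSSY} S. Cappell, L. Maxim, J. Sch\"urmann, J. Shaneson, S. Yokura, \emph{Characteristic classes of symmetric products of complex quasi-projective varieties}, J. Reine Angew. Math. 728 (2017), 35--63.

\bibitem[C]{C} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. 5 (1996), 479--511.

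\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, \emph{On the homology of the Hilbert scheme of points in the plane}, Invent. Math. 87 (1987), 343--352.

\bibitem[Ga]{Ga} E. R. Gansner, \emph{The enumeration of plane partitions via the Burge correspondence}, Illinois J. Math. 25 (1981), 533--554.

\bibitem[G]{G} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001), 613--627.

\bibitem[GMMR]{GMMR} M. Graffeo, S. Monavari, R. Moschetti, A. T. Ricolfi, \emph{The motive of the Hilbert scheme of points in all dimensions}, arXiv:2406.14321.

\bibitem[GLM]{GLM} S. M. Gusein-Zade, I. Luengo, A. Melle-Hern\'andez, \emph{Power structure over the Grothendieck ring of varieties and generating series of Hilbert schemes of points}, Michigan Math. J. 54 (2006), 353--359.

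\bibitem[HJNTY]{HJNTY} M. Hoyois, J. Jelisiejew, D. Nardin, B. Totaro, M. Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic K-theory}, arXiv:2002.11439.

\bibitem[MNOP]{MNOP} D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compos. Math. 142 (2006), 1263--1285.

\bibitem[MRR]{MRR} W. H. Mills, D. P. Robbins, H. Rumsey, \emph{Proof of the Macdonald conjecture}, Invent. Math. 66 (1982), 73--87.

\bibitem[N]{N} K. Nagao, \emph{Derived categories of small toric Calabi--Yau 3-folds and curve counting invariants}, Q. J. Math. 63 (2012), 965--1007.

\bibitem[NN]{NN} K. Nagao, H. Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011), 3885--3938.

\bibitem[RSW]{RSW} V. Reiner, D. Stanton, D. White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.

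\bibitem[R]{R} A. T. Ricolfi, \emph{On the motive of the Quot scheme of finite quotients of a locally free sheaf}, J. Math. Pures Appl. 144 (2020), 50--68.

\bibitem[So]{So} L. Solomon, \emph{Zeta functions and integral representation theory}, Adv. Math. 26 (1977), 306--326.

\bibitem[Y]{Y} B. Young, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, with an appendix by J. Bryan, Duke Math. J. 152 (2010), 115--153.

\end{thebibliography}

\end{document}
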